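# Global Projective Replacements over Arbitrary Finite Posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey and Russold replace one segment of the chain complex of a poset tower by projective modules, and they ask whether the entire complex can be replaced. Over the indexing poset itself, such a replacement can need linear length and exponentially many generators. We show that both obstacles can be circumvented for every finite poset by adding grades. Every poset with $t$ elements is a subposet of a finite poset of global dimension $2^{O(\sqrt{\log t\log\log t})}=t^{o(1)}$. Consequently, every persistence module over it has an upset resolution of length $t^{o(1)}$, and every chain complex has a global representation by graded matrices that is computable in subexponential time. We prove stronger bounds in two situations. Every poset tower is equivalent to a filtration of quasi-polynomial size and polylogarithmic dimension. Every module is a direct summand of a module with an upset resolution of length $O(\log^2t)$, and the Rouquier dimension of every incidence algebra is $O(\log^2 t)$. None of the bounds on length or on global and Rouquier dimension can be lowered below $\frac12\log_2t$.

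## 1 Introduction

Persistent homology over a finite poset $P$ studies functors from $P$ to vector spaces, called $P$-persistence modules. They arise as the homology of *poset towers*, which are diagrams of simplicial complexes and simplicial maps indexed by $P$. Algorithms in this area operate on complexes of projective modules, since such a complex is just a sequence of matrices whose rows and columns carry grades. The first task is therefore to replace a given chain complex by a projective one. Over a $d$-parameter grid, Hilbert's syzygy theorem says that this adds at most $d$ to the length. We ask what takes the place of this theorem for an arbitrary poset with $t$ elements.

Dey and Russold [8] compute a three-term projective complex that has the homology of a given poset tower in one prescribed degree. They conclude by asking for a replacement of the whole chain complex, and they consider an efficient solution for arbitrary posets unlikely. If the replacement has to be projective over $P$ itself, this is correct. Even the tower that is a single point at every grade can require length $t/3-1$ and $2^{t/3}$ generators (Proposition 7.1).

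**From projective modules to upset modules.** A graded matrix is equally meaningful if its grades lie in a larger poset $\widehat P\supseteq P$. To evaluate it at $y\in P$, one keeps the rows and columns whose grade is at most $y$. Seen from $P$, each generator is then present on an upset, like a simplex in a multi-critical filtration. Resolutions of this kind are Miller's *upset resolutions* [12].

Miller's syzygy theorem produces them by embedding $P$ into $\mathbb Z^d$, which bounds their length in terms of the order dimension of $P$. Projective resolutions over $P$ give a second bound, the global dimension of $P$. Both quantities can be linear in $t$ for the same poset. We are not aware of any earlier sublinear bound valid for all posets.

**Contributions.** We prove the following over every field.

1. Every poset with $t$ elements is a subposet of a finite poset of global dimension at most
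$$L(t)=2^{O(\sqrt{\log t\,\log\log t})}.$$
Hence every $P$-persistence module has an upset resolution of length $t^{o(1)}$. Every complex of total dimension $D$ has a global projective replacement over the larger poset, computable with $D^{O(1)}2^{t^{o(1)}}$ operations (Theorem 4.2). This is our main result.
2. Every poset tower with $n$ simplex generators is equivalent to a filtration with $(nt)^{O(\log n)}$ simplices and dimension $O(\log n\log(nt))$ (Theorem 6.1). For towers, a global replacement over a larger poset can thus be computed in quasi-polynomial time.
3. Every $P$-persistence module is a direct summand of a module with an upset resolution of length $O(\log^2t)$. The derived category of $P$ has Rouquier dimension $O(\log^2t)$ (Theorem 6.2).
4. The bounds on dimension and length in (1) and (3) cannot be lowered below $\frac12\log_2t$ (Theorem 7.2).

The algorithm behind (1), called Extend, cuts a linear extension of $P$ into blocks and treats each block recursively. It then inserts new grades between the blocks, so that the new grades between any two comparable grades of different blocks form a contractible poset. The global dimension of the result depends on the *maximum* over the blocks rather than on their sum.

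Our combinatorial tool is a low-dimensional simplicial complex in which prescribed vertex sets induce cones. Such complexes were constructed by Goaoc, Matoušek, Paták, Safernová and Tancer [9] to shorten inclusion–exclusion formulas. Lemma 3.1 is a variant of their construction, and its dimension bound is theirs. Lemma 3.2 is a poset form of a standard type of estimate for idempotent ideals [2]. Theorem 7.2 applies a method of Oppermann [13].

Towers over a linear order were converted to filtrations in [7, 11], and free replacements of multi-critical bifiltrations are computed in [3]. Another line of work studies *relative* resolutions by upset or interval modules, which must remain exact under $\operatorname{Hom}$ from all such modules [1, 5, 6]. With that requirement, interval resolutions can have length linear in $t$ [1]. We only require exactness. Grimpen [10] restricts projective resolutions from the lattice of filters of a poset, so he also passes through a larger poset. For the Rouquier dimension, the classical upper bounds are the global dimension and the Loewy length [14], and both can be linear in $t$.

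**Outline.** Section 2 collects the background, and Section 3 proves the two lemmas on which the construction rests. Section 4 describes Extend and states the main theorem. Section 5 proves correctness. Section 6 contains the polylogarithmic bounds, Section 7 the lower bounds, and Section 8 the remaining questions.

## 2 Poset towers, upset complexes, and algebraic background

**Notation.** Throughout, $P$ is a poset with $t\ge4$ elements, called *grades*. Logarithms have base $2$, and $r=\lfloor\log t\rfloor+1$. We write ${\uparrow}x=\{y\mid y\ge x\}$, ${\downarrow}x=\{y\mid y\le x\}$ and $[x,y]={\uparrow}x\cap{\downarrow}y$. Subposets always carry the induced order. An *extension* of $P$ is a finite poset containing $P$ as a subposet. A subset is *convex* if it contains $[x,y]$ whenever it contains $x$ and $y$.

Topological statements about a poset refer to its order complex $|P|$. We use two standard facts [4].

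- **(T1)** Order-preserving maps $f,f'$ with $f\le f'$ pointwise are homotopic.
- **(T2)** A simplicial map is a homotopy equivalence if the preimage of every closed simplex is contractible.

**Coefficients.** We work over an arbitrary field $\Bbbk$. The posets and simplicial complexes that we construct do not depend on $\Bbbk$. Running times count field operations at unit cost.

### 2.1 Poset towers and persistence modules

A *poset tower* is a functor $K$ from $P$ to finite simplicial complexes. It is a *filtration* if all $K(x)$ are subcomplexes of one complex and all maps are inclusions. A *simplex generator* is a pair $(x,\sigma)$ such that $\sigma\in K(x)$ is not the image of a simplex at a smaller grade. Every simplex is the image of a generator, and every vertex is the image of a vertex generator. If there are $n$ generators, then $\sum_x|K(x)|\le nt$.

A *$P$-module* is a functor from $P$ to finite-dimensional vector spaces. Complexes are bounded and graded homologically. For a convex set $U$, the module $\Bbbk_U$ is $\Bbbk$ on $U$ and zero elsewhere, with identity maps inside $U$. The indecomposable projectives are $\operatorname{Proj}[x]=\Bbbk_{\uparrow x}$, and the indecomposable injectives are $\Bbbk_{\downarrow x}$. The *global dimension* $\operatorname{gldim}P$ is the largest projective dimension $\operatorname{pd}M$ of a $P$-module $M$.

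For a subposet $Z$ of a poset $Q$ and a $Q$-module $M$, the *bar complex* has the projective terms
$$\operatorname{Bar}^Z_p(M)=\bigoplus_{z_0<\dots<z_p\text{ in }Z}M(z_0)\otimes\operatorname{Proj}[z_p].$$
Its differential is the alternating sum of the maps that omit one $z_i$. The augmentation $\operatorname{Bar}^Z(M)\to M$ is a quasi-isomorphism at every $y\in Z$, since appending $y$ to a chain gives a contraction. For $M=\operatorname{Proj}[a]$, the value of $\operatorname{Bar}^Z(M)$ at any $y\in Q$ is the simplicial chain complex of $|Z\cap[a,y]|$.

### 2.2 Upset complexes

**Definition 2.1** (Upset complex). An *upset complex* is a complex of finite direct sums of modules $\Bbbk_U$, with $U$ an upset, whose differentials are scalar matrices. An entry from $\Bbbk_U$ to $\Bbbk_{U'}$ may be nonzero only if $U\subseteq U'$. An *upset resolution* of $M$ of length at most $\ell$ is an upset complex in degrees $0,\dots,\ell$ whose only homology is $H_0\cong M$.

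The chain complex of a filtration is an upset complex. The next proposition relates upset complexes to extensions.

**Proposition 2.2.**

1. The upset complexes over $P$ are exactly the restrictions of complexes of projectives over extensions of $P$. For an upset complex with $s$ summands, an extension with at most $t+s$ grades suffices.
2. Let $\widehat P$ be an extension with $N$ grades and $\operatorname{gldim}\widehat P\le\ell$, where $\ell\ge1$. Let $X$ be a complex of $P$-modules in degrees $0,\dots,e$, of total dimension $D$. Then there is a complex of projective $\widehat P$-modules in degrees $0,\dots,e+\ell$ whose restriction to $P$ is quasi-isomorphic to $X$. It has at most $(\ell+1)DN^{\ell+1}$ summands and can be computed in time polynomial in $D$ and $N^{\ell}$.

*Proof.* (1) The restriction of $\operatorname{Proj}[a]$ is $\Bbbk_{P\cap\uparrow a}$. Conversely, order the principal upsets of $P$, together with the nonempty upsets occurring in the complex, by reverse inclusion. The map $x\mapsto{\uparrow}x$ embeds $P$ into this poset, and $\operatorname{Proj}[U]$ restricts to $\Bbbk_U$. The same matrices define the required complex.

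(2) Put $\widehat X(a)=\operatorname{colim}_{x\in P,\,x\le a}X(x)$, termwise. This complex restricts to $X$ and has total dimension at most $D$ at each grade. For a $\widehat P$-module $M$, truncate $\operatorname{Bar}^{\widehat P}(M)$ by putting the $\ell$-th syzygy in degree $\ell$. That syzygy is projective, so we obtain a functorial projective resolution of length at most $\ell$. Apply it to every term of $\widehat X$ and take the total complex.

The bar terms of degree $p<\ell$ contribute at most $DN^{p+1}$ summands. The syzygies lie in the bar terms of degree $\ell-1$, which have total dimension at most $DN^{\ell+1}$. All steps are linear algebra on spaces of these sizes. ∎

### 2.3 Generation in the derived category

Let $G$ be an object of the bounded derived category $D^b(P)$. The class $\langle G\rangle_1$ consists of the summands of finite sums of shifts of $G$. The class $\langle G\rangle_{n+1}$ consists of the summands of extensions of an object of $\langle G\rangle_1$ by one of $\langle G\rangle_n$. The *Rouquier dimension* of $D^b(P)$ is the least $n$ such that $\langle G\rangle_{n+1}=D^b(P)$ for some $G$.

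A morphism is *$G$-ghost* if it induces zero on $\operatorname{Hom}(G[j],-)$ for all $j$. The *ghost lemma* states that a composite of $n$ such morphisms vanishes if its source lies in $\langle G\rangle_n$ [14].

## 3 Cone complexes and separators

A *labeled complex* on a set $V$ is a simplicial complex $\Sigma$ with a map $\lambda$ from its vertices to $V$. For $S\subseteq V$, let $\Sigma[S]$ be the subcomplex induced by the vertices with label in $S$. It is a *cone* if it has a vertex $w$, an *apex*, such that $\sigma\cup\{w\}\in\Sigma$ for all $\sigma\in\Sigma[S]$.

**Lemma 3.1** (Cone complexes; cf. [9]). Let $\mathcal A$ be a family of at most $m$ nonempty subsets of a finite set $V$. Put $q=\lceil\log4m\rceil$ and $\rho=\lfloor\log|V|\rfloor+1$. There is a labeled complex $\Sigma$ on $V$ such that

1. $\Sigma[S]$ is a cone for every $S\in\mathcal A$;
2. every simplex has at most $4q\rho$ vertices;
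3. there are at most $2^{5q\rho}$ simplices.

It can be computed deterministically in time polynomial in $2^{q\rho}$.

*Proof.* For $0\le c<\rho$, let $\mathcal A_c$ consist of the sets $S\in\mathcal A$ with $2^c\le|S|<2^{c+1}$. Choose $W\subseteq V$ at random, including each element independently with probability $p=\min(1,q/2^c)$. For $S\in\mathcal A_c$ we have $p|S|\le2q$, and either $p=1$ or $p|S|\ge q$. Hence
$$\Pr[S\cap W=\emptyset]\le2^{-q},\qquad \mathbb E\,2^{|S\cap W|}=(1+p)^{|S|}\le e^{2q}\le2^{3q}.$$
The random variable
$$\Phi=\sum_{S\in\mathcal A_c}\Big(\mathbf 1[S\cap W=\emptyset]+2^{|S\cap W|-4q}\Big)$$
therefore has expectation at most $2m2^{-q}\le\frac12$. Its conditional expectations are sums of explicit products. Deciding the elements one at a time, we find a set $W_c$ with $\Phi<1$. Then $1\le|S\cap W_c|<4q$ for all $S\in\mathcal A_c$.

Let $\Sigma_c$ be the union of the full simplices on the sets $S\cap W_c$ with $S\in\mathcal A_c$. It has at most $m2^{4q}\le2^{5q}$ simplices, counting the empty one. Let $\Sigma$ be the join of disjoint copies of $\Sigma_0,\dots,\Sigma_{\rho-1}$, each vertex being labeled by the element it copies. This gives (2) and (3).

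The complex $\Sigma[S]$ is the join of the complexes $\Sigma_c[S]$. If $S\in\mathcal A_c$, then the factor $\Sigma_c[S]$ is a nonempty full simplex, and any of its vertices is an apex. ∎

We write $\operatorname{Cone}(V,\mathcal A)$ for this routine. The second lemma bounds the global dimension of a poset whose parts communicate only through a separator $Z$ of small height.

**Lemma 3.2** (Separators). Let a finite poset $Q$ be partitioned into $Z,Q_1,\dots,Q_s$ such that

1. each $Q_i$ is convex and has global dimension at most $\ell$;
2. every chain in $Z$ has at most $h$ elements;
3. if $a<b$ with $a\in Q_i$, $b\in Q_j$ and $i\ne j$, then $Z\cap[a,b]$ is contractible.

Then $\operatorname{gldim}Q\le\ell+2h$.

*Proof.* Let $a\in Q_i$ and $E_a=\Bbbk_{Q_i\cap\uparrow a}$. By convexity, $E_a$ is a quotient of $\operatorname{Proj}[a]$, with kernel $\Bbbk_{\uparrow a\setminus Q_i}$. Consider $Z\cap[a,y]$ for $y\in Q$.

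- It is empty if $y\not\ge a$ or $y\in Q_i$.
- It has a maximum if $y\ge a$ and $y\in Z$.
- It is contractible by (3) in all other cases.

Thus $\operatorname{Bar}^Z(\operatorname{Proj}[a])$ is a projective resolution of the kernel. It lies in degrees below $h$, so $\operatorname{pd}E_a\le h$.

Next, let $M'$ be a module that vanishes on $Z$. By (3), every structure map between different parts factors through a grade in $Z$ and is zero. So $M'$ is a direct sum of modules supported on the single parts $Q_i$. Extension by zero from a convex subposet is exact, and it sends the indecomposable projective $Q_i$-modules to the modules $E_a$. By (1), $M'$ has a resolution of length at most $\ell$ by sums of such modules. Hence $\operatorname{pd}M'\le\ell+h$.

Finally, let $M$ be arbitrary, and let $Y$ be the cone of $\operatorname{Bar}^Z(M)\to M$. The complex $Y$ lies in degrees $0,\dots,h$, and its homology modules vanish on $Z$. By the previous paragraph, $\operatorname{Ext}^j(Y,M'')=0$ for every module $M''$ and all $j>\ell+2h$. The same vanishing holds for $\operatorname{Bar}^Z(M)$, which consists of projectives in degrees below $h$. The long exact sequence gives it for $M$. ∎

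## 4 Extend algorithm

### 4.1 Input, output, and data structures

**Input:** A poset $P$ and an integer $g\ge1$, the depth of the recursion.

**Output:** An extension $\widehat P$ of $P$.

We fix a linear extension of $P$ and put $B=\lceil t^{1/g}\rceil$. A *block* is a nonempty set of consecutive grades in the linear extension. For a block $I$, the algorithm builds a *marked extension* of $I$. This is an extension $Q$ of the subposet $I$ in which every $a\in Q$ carries a nonempty upset $U(a)$ of the whole poset $P$, such that
$$U(x)={\uparrow}x\ \text{ for }x\in I,\qquad\text{and}\qquad a\le b\ \Longrightarrow\ U(a)\supseteq U(b).\tag{4.1}$$
We write
$$D(a)=\{v\in P\mid U(a)\subseteq{\uparrow}v\}$$
for the downset of lower bounds of $U(a)$. Then $D(x)={\downarrow}x$ for $x\in I$, and $a\le b$ implies $D(a)\subseteq D(b)$. We think of $U(a)\cap D(b)$ as the set of original grades between $a$ and $b$.

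### 4.2 Algorithm

The output is $\widehat P=\operatorname{Extend}(P,g)$. In every call we have $|I|\le B^d$.

**Algorithm Extend** $(I,d)$

1. If $d=0$, then $I=\{x\}$. Return $I$ with $U(x)={\uparrow}x$.
2. Split $I$ into consecutive blocks $I_1,\dots,I_s$, where $s\le B$ and $|I_i|\le B^{d-1}$.
3. Compute $Q_i=\operatorname{Extend}(I_i,d-1)$ for all $i$.
4. Let $\mathcal A$ be the family of the nonempty sets $U(a)\cap D(b)$ with $a\in Q_i$, $b\in Q_j$ and $i<j$. Compute $\Sigma=\operatorname{Cone}(P,\mathcal A)$.
5. Return $\operatorname{Glue}(Q_1,\dots,Q_s,\Sigma)$.

The routine Glue places a copy of the face poset of $\Sigma$ in each gap between consecutive parts. We call the elements of the $Q_i$ *old* and the inserted elements *new*.

**Algorithm Glue** $(Q_1,\dots,Q_s,\Sigma)$

1. Let $Z$ be the set of pairs $(\sigma,p)$, where $\sigma$ is a nonempty simplex of $\Sigma$ and $1\le p<s$. Put $U(\sigma,p)=\bigcup_{v\in\sigma}{\uparrow}\lambda(v)$.
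2. Give the elements of $Q_i$ position $i$, and give $(\sigma,p)$ position $p+\frac12$.
3. Return $Q=Z\sqcup Q_1\sqcup\dots\sqcup Q_s$, where $a\le b$ if and only if one of the following holds:
   - **(R1)** $a$ and $b$ lie in the same $Q_i$, and $a\le b$ there;
   - **(R2)** $a=(\sigma,p)$ and $b=(\sigma',p)$ with $\sigma\supseteq\sigma'$;
   - **(R3)** $a$ has smaller position than $b$, the element $b$ is new, and $U(a)\supseteq U(b)$;
   - **(R4)** $a$ has smaller position than $b$, the element $b$ is old, and $U(a)\cap D(b)\ne\emptyset$.

Each rule has a purpose. Rule (R2) keeps the chains inside one gap short. Rule (R3) lets a single apex contract all gaps at once. Rule (R4) ensures that every relation between different parts has a witness in $P$. The ground set in step 4 of Extend can therefore remain $P$, although the parts $Q_i$ are much larger.

### 4.3 Size and time complexity analysis

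**Proposition 4.1.** Let $\beta_d=2r(12r)^d$. The output $Q$ of $\operatorname{Extend}(I,d)$ satisfies $\log(2B|Q|)\le\beta_d$. For $d\ge1$, the simplices of the complex $\Sigma$ in this call have at most $8r\beta_{d-1}$ vertices.

*Proof.* For $d=0$ we have $\log2B\le1+\log t\le2r$. Let $d\ge1$, $\beta=\beta_{d-1}$ and $N=\max_i|Q_i|$. The family $\mathcal A$ has at most $m=(BN)^2$ members, and $\log4m\le2\beta$ by induction. Since $\beta$ is an integer, Lemma 3.1 applies with $q\le2\beta$ and $\rho=r$. So $\Sigma$ has at most $2^{10r\beta}$ simplices, each with at most $8r\beta$ vertices. It follows that
$$|Q|\le B\big(N+2^{10r\beta}\big)\le2B\cdot2^{10r\beta}.$$
As $\log 2B\le\beta$, we get $\log(2B|Q|)\le2\beta+10r\beta\le\beta_d$. ∎

There are at most $gt+1$ calls, and each takes time polynomial in $2^{\beta_g}$. Together with the analysis in Section 5, this gives our main theorem.

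**Theorem 4.2.** Let $P$ be a poset with $t$ elements. The following statements hold over every field.

1. For every $g\ge1$, Extend computes in time $2^{O((12r)^{g+1})}$ an extension $\widehat P$ of $P$ with
$$\operatorname{gldim}\widehat P\le t^{1/g}(12r)^{g+1}\qquad\text{and}\qquad\log|\widehat P|\le(12r)^{g+1}.$$
2. There is a function $L(t)=2^{O(\sqrt{\log t\log\log t})}$ such that $P$ has an extension $\widehat P$ with $\operatorname{gldim}\widehat P\le L(t)$ and $|\widehat P|\le2^{L(t)}$.
3. Every $P$-module has an upset resolution of length at most $L(t)$.
4. Every complex of $P$-modules in degrees $0,\dots,e$, of total dimension $D$, is quasi-isomorphic to the restriction of a complex of projective $\widehat P$-modules in degrees $0,\dots,e+L(t)$. This complex has $D\cdot2^{t^{o(1)}}$ summands and can be computed in time $D^{O(1)}2^{t^{o(1)}}$.

For fixed $g$, part (1) gives global dimension $t^{1/g}(\log t)^{O(1)}$ with only quasi-polynomially many grades.

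Part (3) also makes Miller's syzygy theorem quantitative. A module over an arbitrary, possibly infinite, poset is *encoded* by $P$ if it is the pullback of a $P$-module along an order-preserving map [12]. Pullback is exact and preserves upset complexes. Hence every module encoded by a poset with $t$ elements has a finite upset resolution of length at most $L(t)$.

## 5 Correctness of the algorithm Extend

We consider one call with $d\ge1$ and assume inductively that each $Q_i$ is a marked extension of $I_i$. We first show that $Q$ is a marked extension of $I$. We then verify the hypotheses of Lemma 3.2.

### 5.1 Correctness of the order relation

**Proposition 5.1.** The set $Q$ is a marked extension of $I$, and each $Q_i$ is a convex subposet of $Q$.

*Proof.* Each of the four rules implies $U(a)\supseteq U(b)$. For (R4), any $v\in U(a)\cap D(b)$ gives $U(a)\supseteq{\uparrow}v\supseteq U(b)$. The other three cases are immediate.

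No relation decreases the position, and each position carries a partial order. This gives reflexivity and antisymmetry, as well as the convexity of $Q_i$.

For transitivity, let $a\le b\le c$. We may assume that $a$ has smaller position than $c$. There are three cases.

- If $c$ is new, then $U(a)\supseteq U(b)\supseteq U(c)$, and (R3) applies.
- If $c$ is old and $b$ has smaller position than $c$, then $\emptyset\ne U(b)\cap D(c)\subseteq U(a)\cap D(c)$, and (R4) applies.
- If $c$ is old and $b$ has the same position as $c$, then $b$ is old and $a\le b$ holds by (R4). So $\emptyset\ne U(a)\cap D(b)\subseteq U(a)\cap D(c)$, and (R4) applies.

Finally, let $x\in I_i$ and $y\in I_j$ with $i<j$. By (R4), $x\le y$ holds in $Q$ exactly if ${\uparrow}x\cap{\downarrow}y\ne\emptyset$, that is, if $x\le y$ in $P$. The relation $y\le x$ holds in neither poset. So $I$ is a subposet of $Q$. ∎

### 5.2 Contractibility of the separator

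**Proposition 5.2.** Let $a\in Q_i$ and $b\in Q_j$ with $i<j$ and $a<b$. Then $Z_{ab}=Z\cap[a,b]$ is contractible.

*Proof.* By (R4), the set $S=U(a)\cap D(b)$ is nonempty, so it belongs to $\mathcal A$. Let $w$ be an apex of $\Sigma[S]$. Since $U(a)$ is an upset and $D(b)$ is a downset, (R3) and (R4) give
$$Z_{ab}=\{(\sigma,p)\mid i\le p<j,\ \lambda(\sigma)\subseteq U(a),\ \lambda(\sigma)\cap D(b)\ne\emptyset\}.$$
For $(\sigma,p)\in Z_{ab}$, let $\sigma^\circ$ be the set of vertices of $\sigma$ with label in $D(b)$. It is a nonempty simplex of $\Sigma[S]$. We can therefore define three maps $Z_{ab}\to Z_{ab}$ by
$$f_1(\sigma,p)=(\sigma^\circ,p),\qquad f_2(\sigma,p)=(\sigma^\circ\cup\{w\},p),\qquad f_3(\sigma,p)=(\{w\},p).$$

We check that these maps preserve the order. This is clear for relations of type (R2). Let $(\sigma,p)\le(\tau,p')$ with $p<p'$. By (R3), every label of $\tau$ lies above some label of $\sigma$. If the former is in the downset $D(b)$, then so is the latter. Thus every label of $\tau^\circ$ lies above a label of $\sigma^\circ$, and $f_1$ preserves the relation. Adding $w$ to both simplices keeps this property, so $f_2$ preserves the relation too. For $f_3$, the two upsets are equal.

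By (R2), we have $\mathrm{id}\le f_1\ge f_2\le f_3$ pointwise. By (T1), the identity is homotopic to $f_3$. The image of $f_3$ is the nonempty chain $(\{w\},i)<\dots<(\{w\},j-1)$, which is contractible. Hence so is $Z_{ab}$. ∎

### 5.3 The global dimension

*Proof of Theorem 4.2.* A chain in $Z$ meets fewer than $B$ positions. At each of them it consists of nested nonempty simplices. By Proposition 4.1, it has at most $8Br\beta_{d-1}$ elements. Propositions 5.1 and 5.2 supply the other hypotheses of Lemma 3.2, so
$$\operatorname{gldim}Q\le\max_i\operatorname{gldim}Q_i+16Br\beta_{d-1}.$$
A single grade has global dimension $0$. Summing over the $g$ levels and using $B\le2t^{1/g}$, we obtain
$$\operatorname{gldim}\widehat P\le32Br^2\sum_{d=0}^{g-1}(12r)^d\le\frac B4(12r)^{g+1}\le t^{1/g}(12r)^{g+1}.$$
The bounds on size and time were shown in Section 4.3. This proves (1).

For (2), take $g=\big\lceil\sqrt{\log t/\log\log t}\,\big\rceil$. Then both $\frac1g\log t$ and $(g+1)\log(12r)$ are $O(\sqrt{\log t\log\log t})$. Parts (3) and (4) follow from Proposition 2.2, since $|\widehat P|^{L(t)+1}=2^{t^{o(1)}}$. ∎

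## 6 Polylogarithmic bounds

The bound $L(t)$ comes from applying Lemma 3.1 once on each level of the recursion. In two situations a single application suffices.

### 6.1 From poset towers to filtrations

**Theorem 6.1.** Let $K$ be a poset tower over $P$ with $n\ge2$ simplex generators. There are a filtration $F$ over $P$ and a natural simplicial map $\varphi\colon F\to K$ that is a homotopy equivalence at every grade. The filtration has dimension $O(\log n\log(nt))$. It has $(nt)^{O(\log n)}$ simplices and can be computed in time $(nt)^{O(\log n)}$.

*Proof.* Let $V$ be the set of vertex generators. For $x\in P$ and a simplex $\tau\in K(x)$, put
$$S(x,\tau)=\{(z,v)\in V\mid z\le x,\ K(z\le x)(v)\in\tau\}.$$
These are at most $nt$ nonempty sets. Let $\Sigma$ be their cone complex, and define
$$F(x)=\bigcup_{\tau\in K(x)}\Sigma[S(x,\tau)].$$
For $x\le y$ we have $S(x,\tau)\subseteq S(y,K(x\le y)(\tau))$. So $F$ is a filtration by subcomplexes of $\Sigma$.

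Let $\varphi_x$ send a vertex with label $(z,v)$ to $K(z\le x)(v)$. This map is simplicial and natural in $x$. The preimage of the closed simplex $\tau$ is exactly $\Sigma[S(x,\tau)]$, which is a cone. By (T2), $\varphi_x$ is a homotopy equivalence. The bounds follow from Lemma 3.1. ∎

The map $\varphi$ induces a quasi-isomorphism from the upset complex $C_\bullet(F)$ to $C_\bullet(K)$. By Proposition 2.2(1), $C_\bullet(F)$ is the restriction of a complex of projectives over an extension with $(nt)^{O(\log n)}$ grades. This complex represents the homology of $K$ in all degrees simultaneously.

### 6.2 Resolutions up to direct summands

**Theorem 6.2.** There is an integer $\ell=O(\log^2t)$ with the following properties.

1. If $G$ is the direct sum of all upset modules $\Bbbk_U$, then $D^b(P)=\langle G\rangle_{\ell+1}$. In particular, the Rouquier dimension of $D^b(P)$ is at most $\ell$.
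2. For every $P$-module $M$ there is a $P$-module $M'$ such that $M\oplus M'$ has an upset resolution of length at most $\ell$.

*Proof.* Let $\Sigma$ be the cone complex on $P$ for the family of all nonempty intervals $[x,y]$. Put $\ell=\dim\Sigma$, which is $O(\log^2t)$. For a simplex $\sigma$, let $\operatorname{lb}\sigma$ and $\operatorname{ub}\sigma$ be the sets of common lower and upper bounds of its labels. For a module $M$, define
$$T_p(M)=\bigoplus_{\sigma\in\Sigma,\ \dim\sigma=p}\big(\operatorname{colim}_{\operatorname{lb}\sigma}M\big)\otimes\Bbbk_{\operatorname{ub}\sigma}.$$
Passing to a face enlarges both sets of bounds. The simplicial boundary therefore makes $T(M)$ an upset complex in degrees $0,\dots,\ell$. The summand of a vertex with label $v$ is $M(v)\otimes\operatorname{Proj}[v]$. The structure maps of $M$ thus give a natural augmentation $\varepsilon\colon T(M)\to M$.

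Let $M=\operatorname{Proj}[x]$. Its colimit over a downset is $\Bbbk$ if the downset contains $x$, and zero otherwise. So $T(M)(y)$ is the simplicial chain complex of the subcomplex of $\Sigma$ induced by $[x,y]$. This subcomplex is a cone if $x\le y$ and empty otherwise. Hence $\varepsilon$ is a quasi-isomorphism for all projective modules.

(1) Let $X$ be a complex, and let $X'\to X$ be a quasi-isomorphism from a bounded complex of projectives. Apply $T$ termwise and take total complexes. The composite $T(X')\to X'\to X$ is a quasi-isomorphism, and by naturality it factors through $\varepsilon\colon T(X)\to X$. So $\varepsilon$ has a section in $D^b(P)$, and $X$ is a summand of $T(X)$.

Filter $T(X)$ by $p$. Each of the $\ell+1$ layers is a sum of complexes $A\otimes\Bbbk_U$, with $A$ a complex of vector spaces. Such a layer lies in $\langle G\rangle_1$. This proves (1).

(2) The functor $H_0\circ T$ is right exact, and $H_0(\varepsilon)$ is an isomorphism on projectives. It is therefore an isomorphism on all modules. So $T(M)\cong M\oplus J$ in $D^b(P)$, where $J$ has homology only in degrees $1,\dots,\ell$.

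Represent $J$ by a complex $I$ of injectives in degrees at most $\ell$. The projection onto $J$ is then represented by a chain map $T(M)\to I$. Let $\phi$ be its composite with the projection onto $I'=I/I_{\le0}$. The fiber of $\phi$, that is, its mapping cone shifted down by one, is isomorphic to $M\oplus I_{\le0}$. Since $I$ is exact in degrees at most $0$, the complex $I_{\le0}$ has only one homology module $M'$, in degree $0$.

It remains to represent this fiber by an upset complex in degrees $0,\dots,\ell$. The complex $I'$ is given by scalar matrices between modules $\Bbbk_{\downarrow x}$. Using the same matrices with $\Bbbk_P$ and with $\Bbbk_{P\setminus\downarrow x}$ in place of $\Bbbk_{\downarrow x}$, we get upset complexes $E$ and $E'$ in degrees $1,\dots,\ell$. They form an exact sequence
$$0\to E'\to E\to I'\to0.$$

A morphism $\Bbbk_U\to\Bbbk_{\downarrow x}$ is determined by its component at $x$, so it lifts to a scalar morphism $\Bbbk_U\to\Bbbk_P$. Hence $\phi$ lifts degreewise to scalar matrices $\tilde\phi\colon T_p(M)\to E_p$. The map $\theta=\tilde\phi d-d\tilde\phi$ takes values in $E'$.

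The cone of $E'\to E$ has terms $E_p\oplus E'_{p-1}$ and differential $(e,e')\mapsto(de+e',-de')$. It maps quasi-isomorphically to $I'$. The pair $(\tilde\phi,\theta)$ is a chain map from $T(M)$ to this cone that lifts $\phi$. Its fiber is an upset complex with terms
$$T_p(M)\oplus E_{p+1}\oplus E'_p,\qquad0\le p\le\ell,$$
and it is quasi-isomorphic to $M\oplus M'$. ∎

## 7 Lower bounds

We first confirm that new grades are necessary.

**Proposition 7.1.** Let $h\ge2$, and let $P$ consist of $h$ antichains of size three, each lying entirely below the next. Every complex of projective $P$-modules that is quasi-isomorphic to $\Bbbk_P$ has at least $2^h=2^{t/3}$ summands in degree $h-1$.

*Proof.* Such a complex is homotopy equivalent to $\operatorname{Bar}^P(\Bbbk_P)$. Its colimit therefore computes $H_*(|P|;\Bbbk)$, and each summand contributes one dimension to the colimit. The space $|P|$ is the join of $h$ three-point sets, so its homology in degree $h-1$ has dimension $2^h$. ∎

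The module $\Bbbk_P$ is the chain complex of the one-point tower. The next result shows that new grades cannot reduce the length to a constant. Its proof is Oppermann's argument [13], applied to a poset model of the torus.

**Theorem 7.2.** For every $d\ge1$ there is a poset $P$ with $t=4^d$ elements such that, over every field:

1. $D^b(P)$ has Rouquier dimension at least $d$;
2. some $P$-module is not a summand of any module with an upset resolution of length less than $d$;
3. every extension of $P$ has global dimension at least $d$.

*Proof.* Let $\Gamma=\{a_1,a_2,b_1,b_2\}$ with $a_i<b_j$ for all $i,j$, and let $P=\Gamma^d$. Then $|P|$ is a $d$-dimensional torus.

Let $R=\Bbbk[\mathbb Z^d]=\Bbbk[u_1^{\pm1},\dots,u_d^{\pm1}]$. Define a functor $\mathcal L$ from $P$ to $R$-modules by $\mathcal L(x)=R$. The map $\mathcal L(x\le y)$ is multiplication by the product of those $u_i$ for which $(x_i,y_i)=(a_1,b_1)$. For a finite-dimensional $R$-module $N$, the $P$-module $N^\sharp=\mathcal L\otimes_RN$ is the local system on the torus with monodromy $N$.

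The bar complex identifies $\operatorname{Ext}^*_P(N^\sharp,N'^\sharp)$ with the twisted cohomology $H^*(|P|;\operatorname{Hom}_\Bbbk(N,N'))$. As the torus is aspherical, this is the corresponding cohomology of the group $\mathbb Z^d$. The exact functor $\sharp$ thus induces isomorphisms
$$\operatorname{Ext}^*_R(N,N')\cong\operatorname{Ext}^*_P(N^\sharp,N'^\sharp).\tag{7.1}$$

Let $G$ be any bounded complex of projective $P$-modules. Then $A=\operatorname{Hom}(G,\mathcal L)$ is a bounded complex of finitely generated free $R$-modules, and $\operatorname{Hom}(G,N^\sharp)=A\otimes_RN$ naturally in $N$. Choose a nonzero $f\in R$ such that the homology of $A[1/f]$ is free over $R[1/f]$. Then $A[1/f]$ is homotopy equivalent to a complex of free modules with zero differential.

By the Nullstellensatz, there is a maximal ideal $\mathfrak m$ with $f\notin\mathfrak m$, and $\kappa=R/\mathfrak m$ is finite-dimensional over $\Bbbk$. The local ring $R_{\mathfrak m}$ is regular of dimension $d$. So $\operatorname{Ext}^*_R(\kappa,\kappa)$ is an exterior algebra on classes $\xi_1,\dots,\xi_d$ of degree one.

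Each $\xi_i$ is the class of an extension $0\to\kappa\to N_i\to\kappa\to0$ on whose terms $f$ acts invertibly. By the choice of $f$, tensoring this extension with $A$ gives a long exact homology sequence whose connecting maps are zero. This says that $\xi_i^\sharp\colon\kappa^\sharp\to\kappa^\sharp[1]$ is $G$-ghost. The composite of these $d$ morphisms is nonzero by (7.1). By the ghost lemma, $\kappa^\sharp\notin\langle G\rangle_d$. This proves (1).

For (2), let $G$ be a projective resolution of the sum of all upset modules. Every summand of a module with an upset resolution of length less than $d$ lies in $\langle G\rangle_d$, so $\kappa^\sharp$ is not such a summand. Part (3) follows from (2) and Proposition 2.2. ∎

## 8 Conclusion

The linear length and exponential size of projective replacements come from the requirement that all generators be born at grades of $P$. Once grades may be added, every finite poset satisfies a syzygy theorem with a subpolynomial bound, and the chain complex of every poset tower has a global representation by graded matrices of quasi-polynomial size. The constructions are deterministic. We do not claim that they are practical: for the homology in one fixed degree, the algorithm of [8] is far more efficient.

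Two gaps remain. The smallest global dimension of an extension lies, in the worst case, between $\frac12\log t-O(1)$ and $2^{O(\sqrt{\log t\log\log t})}$. We do not know whether a polylogarithmic bound holds, nor whether the summand $M'$ in Theorem 6.2 can be removed. We also do not know whether the filtration in Theorem 6.1 can always be chosen of polynomial size.
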